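\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\GG}{{\mathcal G}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ACz}{\mathsf{AC}^0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Sparse graph classes and constant-depth approximation schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baker's approximation schemes for planar graphs begin with a breadth-first search, and it has been open whether their guarantees can be achieved in logarithmic space. We show that they can be achieved even in uniform $\ACz$, that is, deterministically in constant parallel time. On every proper minor-closed class, this holds for the weighted versions of independent set, vertex cover, dominating set, matching and maximum cut, and for a general family of bounded-distance covering and packing problems. For the unweighted covering and packing problems, it holds on every subgraph-closed class with strongly sublinear separators.
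\end{abstract}

\section{Introduction}

Baker~\cite{baker} showed that maximum independent set, minimum vertex cover, minimum dominating set and many similar problems have polynomial-time approximation schemes on planar graphs. Her algorithm sorts the vertices by their distance from a root, cuts the graph into strips of boundedly many consecutive layers, and solves the problem exactly in each strip. The strips have bounded treewidth, and for some position of the cuts only a small fraction of the optimum is lost.

Can the same guarantees be obtained with only logarithmic working space? Graphs of bounded treewidth can be handled in logarithmic space by the theorem of Elberfeld, Jakoby and Tantau~\cite{ejt}, but no such algorithm is known for distances in planar graphs. Datta, Kulkarni and Mukherjee~\cite{dkm} avoided distances in the case of unweighted maximum matching. For the NP-hard problems above the question remained. Chakraborty et al.~\cite{cmrs} obtained logspace schemes in models where the input may be rearranged, and noted that none are known in the standard model. For planar dominating set and vertex cover, the best bound we know of for a polynomial-time scheme is $O(\sqrt n\log n)$ bits, due to Biswas and Meintrup~\cite{bm}.

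We answer the question affirmatively, and in a strictly weaker model of computation. For each fixed $\varepsilon>0$, we compute $(1+\varepsilon)$-approximate solutions by uniform circuits of polynomial size and \emph{constant depth}. Such circuits provably cannot compute distances even in a path, or solve problems exactly on graphs of bounded treewidth, so both steps of Baker's algorithm have to be replaced. Our schemes apply to weighted bounded-distance covering and packing problems and to binary maximum constraint satisfaction on all proper minor-closed classes (Theorem~\ref{thm-minor}). Without weights, the covering and packing results extend to all subgraph-closed classes with strongly sublinear separators (Theorem~\ref{thm-sep}). There is no restriction on the maximum degree, the weights are written in binary, and no embedding or decomposition is supplied with the input. The logspace schemes are an immediate consequence (Corollary~\ref{cor-log}).

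Section~\ref{sec-model} introduces the model and the problems. In Section~\ref{sec-locate} we compute vertex weights that account for the optimum up to a constant factor, and in Section~\ref{sec-part} we construct a partition adapted to such weights. The approximation schemes are assembled in Section~\ref{sec-schemes}.

\subsection{Related results}

In polynomial time, Baker's results were extended to all proper minor-closed classes by Grohe~\cite{grohe}. Har-Peled and Quanrud~\cite{hq} showed that local search gives approximation schemes for unweighted covering and packing on classes with strongly sublinear separators. Our two theorems treat these two families of classes.

Parallel schemes of polylogarithmic depth were given by D\'iaz, Serna and Tor\'an~\cite{dst} for planar graphs and by Hunt et al.~\cite{hunt} for geometric graphs. In bounded space, besides the results mentioned above, Datta and Kulkarni~\cite{dk} obtained a scheme for planar maximum cut in $\mathsf{UL}\cap\mathsf{coUL}$, and Biswas and Raman~\cite{br} obtained one for planar Max-$k$-SAT in space $O(\sqrt n\log n)$. Corollary~\ref{cor-log} improves both bounds to deterministic logarithmic space.

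The closest algorithms are distributed ones. Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{chw} gave $O(\log^* n)$-round schemes on planar graphs by repeatedly contracting stars, and Amiri, Schmid and Siebertz~\cite{ass} extended the result on unweighted domination to minor-free graphs. Our Lemma~\ref{lemma-edge} is their clustering procedure, derandomized by pairwise independence in the manner of Luby~\cite{luby}. These algorithms finish by solving each cluster optimally. This is free in the distributed model, but it is impossible in constant depth, and NP-hard in general minor-free graphs. Constant-round constant-factor approximations of unweighted dominating set are known on classes of bounded expansion~\cite{ksv}; see~\cite{as} for recent ratios. The first stage of our algorithm needs a counterpart with weights and larger distances, which we prove in Section~\ref{sec-locate}. It uses weak coloring numbers as in~\cite{dvdom}, and the fact that distance relations in sparse graphs have bounded semi-ladder index~\cite{fpst}.

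We measure the overlap of neighborhoods by the thickness used in Dvo\v{r}\'ak's overlays~\cite{thin}. The alternation of partitioning with vertex deletion in Section~\ref{sec-minor} follows the Baker game~\cite{game}. The deleted vertices are chosen as in the Splitter game of Grohe, Kreutzer and Siebertz~\cite{gks}, and the termination proof is related to the almost-wideness of minor-free classes~\cite{adk}. The removal of isolated sets in Section~\ref{sec-sep} follows Hassidim et al.~\cite{hkno}.

\subsection{Limitations of our method}

Both the depth of our circuits and the exponent of their size depend on $\varepsilon$. In the minor-free case the depth is bounded by a compactness argument, and we give no explicit estimate. For classes with strongly sublinear separators we make no claim about weighted problems.

Some restriction to local problems is unavoidable. Given bits $b_1,\ldots,b_m$ with $m\ge2$, take two rows of $m+1$ vertices, and join columns $i$ and $i+1$ by two parallel edges if $b_i=0$ and by two crossing edges if $b_i=1$. Add an edge between the ends of the top row. The resulting graph has maximum degree two, and it contains a cycle exactly when $\sum b_i$ is even. Parity is not in $\ACz$~\cite{fss}, so minimum feedback vertex set has no constant-depth approximation within any factor, even on planar graphs.

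\section{Local problems and constant-depth algorithms}\label{sec-model}

We first illustrate the method on weighted dominating set. Suppose we know a dominating set $D$ whose weight is within a constant factor of the optimum. Suppose also that we can partition the graph into parts of bounded diameter, so that the vertices of $D$ within distance two of another part carry a very small fraction of the weight of $D$. We can afford to put these vertices into the solution. Every vertex that is still undominated has its whole neighborhood in one part, and so the problem splits. Thus a single partition suffices, and it has to be good only for one known weight function.

We still cannot solve the parts exactly. Instead, we select boundedly many vertices in each part, try all the ways in which a solution can interact with them, delete them, and start again with a smaller $\varepsilon$. For a suitable selection, this recursion has bounded depth.

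We now turn to the definitions. We write $N_G^\rho[S]$ for the set of vertices at distance at most $\rho$ from $S$ in $G$, and $x(S)$ for $\sum_{v\in S}x(v)$. A set has \emph{weak diameter} at most $R$ in $G$ if any two of its vertices are at distance at most $R$ in $G$.

\begin{definition}\label{def-problems}
Let $r$ and $q$ be positive integers. Each of the following instances includes a graph $G$.
\begin{itemize}
\item An instance of \emph{$r$-covering} has a set $C\subseteq V(G)$ of \emph{clients} and a set $F\subseteq V(G)$ of \emph{facilities} with positive integer weights $w$, where $C\subseteq N^r[F]$. We seek $X\subseteq F$ of minimum weight with $C\subseteq N^r[X]$.
\item An \emph{$r$-object} is a set $N^s[Q]$, where $0\le s\le r$ and $G[Q]$ is connected with at most $r$ vertices. An instance of \emph{$r$-packing} has a list of $r$-objects with positive integer weights $w$. We seek pairwise disjoint objects of maximum total weight.
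\item An instance of \emph{$q$-assignment} has a table of non-negative integer payoffs for each vertex and each edge, indexed by the labels from $\{1,\ldots,q\}$ of the vertex or of the two ends of the edge. We seek a labelling of $V(G)$ of maximum total payoff.
\end{itemize}
A solution is \emph{$\alpha$-approximate} if its value is at most $\alpha\cdot\opt$ for covering, and at least $\opt/\alpha$ for the other two problems.
\end{definition}

An $r$-object induces a connected subgraph of diameter less than $3r$, and it remains an $r$-object in every induced subgraph that contains it.

Distance-$r$ domination is a covering problem. Matching, and more generally packing vertex-disjoint copies of a fixed connected graph, are packing problems. Maximum cut is $2$-assignment. Max-$k$-SAT with $k\ge2$ is $k$-assignment on the incidence graph, where each clause selects one of its literals.

Further problems are obtained by subdividing each edge once, which preserves both the exclusion of a fixed minor $K_t$ with $t\ge4$ and the existence of strongly sublinear separators. Taking the new vertices as clients gives vertex cover and edge dominating set. The balls $N^s[u]$ and $N^s[v]$ in the subdivision are disjoint exactly when $u$ and $v$ have distance greater than $s$ in the original graph. This gives independent set and its distance variants, and induced matching is obtained similarly.

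A \emph{constant-depth algorithm} is a DLOGTIME-uniform family of unbounded fan-in Boolean circuits of polynomial size and constant depth. Equivalently, its output bits are defined by a first-order formula with arithmetic, or it runs in constant time on a CRCW PRAM with polynomially many processors. Such an algorithm can be simulated in logarithmic space. See~\cite{bis,immerman} for these facts and the following ones.

Graphs are given by adjacency matrices, sets by characteristic vectors, and numbers in binary. Ties are broken by the input order. Constant-depth algorithms are closed under a bounded number of compositions and under polynomially many parallel calls. They can quantify over tuples of bounded length, and hence find shortest paths of bounded length. They can also add and compare two numbers, find the maximum of a list, and compute the parity of $O(\log n)$ bits.

Long sums cannot be computed exactly. An \emph{$\eta$-estimate} of $S$ is an integer between $S$ and $(1+\eta)S$, and an \emph{estimate} is a $1$-estimate.

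\begin{lemma}\label{lemma-sum}
For each fixed $\eta>0$, an $\eta$-estimate of the sum of a list of non-negative integers can be computed in constant depth.
\end{lemma}
\begin{proof}
For lists of zeros and ones this is Ajtai's theorem on approximate counting~\cite{ajtai}; see also~\cite{gz}. In general, assume that $1/\eta$ is an integer, and let the list be $a_1,\ldots,a_m$ with maximum $M$. Let $u$ be the largest power of two not exceeding $\max(1,\eta M/(3m))$. The numbers $b_i=\lceil a_i/u\rceil$ are $O(m)$, and $u\sum b_i$ is an $(\eta/3)$-estimate of $\sum a_i$. Write the $b_i$ in unary, compute an $(\eta/3)$-estimate of their sum, and multiply it by $u$.
\end{proof}

Given a linear order of $V(G)$, let $W_\rho(v)$ be the set of vertices $z$ such that some path from $v$ to $z$ of length at most $\rho$ has $z$ as its least vertex. A class has \emph{bounded expansion} if for every $\rho$ there is $c$ such that each graph in the class has an order with $|W_\rho(v)|\le c$ for all $v$. This is equivalent to the usual definition by a theorem of Zhu~\cite{zhu}. Taking $\rho=1$, the graphs of such a class have orientations of bounded outdegree. These orders and orientations occur only in the analysis; our algorithms never compute them.

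A class has \emph{strongly sublinear separators} if, for some $\beta<1$, each of its $n$-vertex graphs has a set of $O(n^\beta)$ vertices whose deletion leaves components with at most $2n/3$ vertices. We use three known results.
\begin{itemize}
\item[(S1)] Proper minor-closed classes~\cite{sparsity} and subgraph-closed classes with strongly sublinear separators~\cite{dn} have bounded expansion.
\item[(S2)] If $\GG$ has bounded expansion, then so does the class of graphs obtained from subgraphs of the strong products $G\boxtimes K_2$, $G\in\GG$, by contracting vertex-disjoint stars~\cite{sparsity}.
\item[(S3)] If $\GG$ is subgraph-closed and has strongly sublinear separators, then for every $\gamma>0$ there is $k$ such that each $n$-vertex graph in $\GG$ has a set of at most $\gamma n$ vertices whose deletion leaves components with at most $k$ vertices. This follows by the recursive splitting of Lipton and Tarjan~\cite{lt}.
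\end{itemize}

Charging each edge to its tail gives the following.

\begin{observation}\label{obs-min}
If $H$ has an orientation with outdegrees at most $d$ and $x\ge0$, then $\sum_{uv\in E(H)}\min(x(u),x(v))\le d\cdot x(V(H))$.
\end{observation}

\section{Locating the optimum}\label{sec-locate}

Let $\FF$ be a family of sets with union $U$. A \emph{closed set} is a non-empty intersection of one or more members of $\FF$. The \emph{rank} of a closed set $B$ is the largest $i$ for which there is a chain $B=B_0\supsetneq\cdots\supsetneq B_i$ of closed sets. We repeatedly use the following consequence of the definition.
\begin{itemize}
\item[$(*)$] If $B$ has rank $i$ and $B'\ne B$ is a closed set of rank at most $i$, then $B\cap B'$ is empty or is a closed set of rank less than $i$.
\end{itemize}

\begin{lemma}\label{lemma-rank}
Suppose each $u\in U$ and each $S\in\FF$ has a set $\lambda(\cdot)$ of at most $d$ labels, such that $u\in S$ if and only if $\lambda(u)\cap\lambda(S)\ne\emptyset$. Then each closed set has rank at most $h=\binom{2d}{d}$ and is an intersection of at most $h+1$ members of $\FF$.
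\end{lemma}
\begin{proof}
Consider a chain $B_0\supsetneq\cdots\supsetneq B_m$. For $1\le i\le m$, choose $u_i\in B_{i-1}\setminus B_i$ and $S_i\in\FF$ with $B_i\subseteq S_i$ and $u_i\notin S_i$. Then $\lambda(u_i)\cap\lambda(S_i)=\emptyset$, while $\lambda(u_i)\cap\lambda(S_j)\ne\emptyset$ for $j<i$. Frankl's skew two-families theorem~\cite{frankl} states that $m\le\binom{2d}{d}$ for any such pairs of sets of size at most $d$. For the second claim, the successive intersections of a minimal family representing a closed set form a strictly decreasing chain.
\end{proof}

When $d$ is bounded, the closed sets can therefore be listed in constant depth, each represented by its first defining tuple, and their ranks can be computed.

\begin{lemma}\label{lemma-cover}
For every class $\GG$ of bounded expansion and every $r$, there are a constant $\kappa$ and a constant-depth algorithm that finds a $\kappa$-approximate solution of $r$-covering on graphs from $\GG$.
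\end{lemma}
\begin{proof}
Let $U=C$, and let $\FF$ consist of the sets $S_f=C\cap N^r[f]$ for $f\in F$. We first describe the structure of this family. Fix an order with $|W_{2r}(v)|\le c$ for all $v$, and put $d=(r+1)c$. For $z\in V(G)$ and $0\le i\le r$, define the \emph{atom}
$$A(z,i)=\{u\in C: z\in W_r(u),\ \dist(u,z)\le i\}.$$
Considering the least vertex of a shortest path from a client to $f$, we see that
$$S_f=\bigcup_{z\in W_r(f)}A(z,r-\dist(z,f)).$$
So each $S_f$ is a union of at most $d$ atoms, and each client lies in at most $d$ atoms. Using atoms as labels, Lemma~\ref{lemma-rank} bounds the ranks by a constant $h$.

Order the atoms by $z$ and then by $i$. If $A(z,i)$ meets $A(z',i')$ and $z'\le z$, then $z'\in W_{2r}(z)$. Hence each atom meets at most $d$ atoms that are not later than itself. A \emph{piece} is a non-empty intersection of one or more atoms; fix one such representation for each piece. Suppose pieces $P$ and $P'$ meet and the last atom of $P'$ is not later than the last atom of $P$. Then every atom of $P'$ meets the last atom of $P$ and is not later than it, which leaves at most $2^d$ choices of $P'$ for given $P$. Thus the intersection graph of the pieces has an orientation with outdegrees at most $2^d$. By distributivity, each closed set $B$ is a union of at most $p=d^{h+1}$ pieces. Fix such a union, and call its members the \emph{pieces of $B$}. Put $\Delta=2^dp$ and $K=p+2\Delta$.

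For a closed set $B$, let $\mu(B)$ be the least weight of a facility $f$ with $B\subseteq S_f$. Note that $B'\subseteq B$ implies $\mu(B')\le\mu(B)$. For $U'\subseteq U$, let $\opt_i(U')$ be the least total $\mu$-cost of a family of closed sets of rank at most $i$ that covers $U'$. It is infinite if there is no such family, which can be tested in constant depth. Since $\opt_h(U)=\opt$, it suffices to construct, for $i=-1,0,\ldots,h$, a constant-depth algorithm $\mathcal A_i$ that finds such a family of cost at most $\kappa_i\opt_i(U')$ whenever this is finite. For $i=-1$ the set $U'$ must be empty, and we take $\kappa_{-1}=1$.

The algorithm $\mathcal A_i$ considers all closed sets $B$ of rank $i$ in parallel. It declares $B$ \emph{expensive} if $\opt_{i-1}(U'\cap B)=\infty$, or if the estimate of the cost of $\mathcal A_{i-1}(U'\cap B)$ exceeds $2\kappa_{i-1}K\mu(B)$. Thus
\begin{align}
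\opt_{i-1}(U'\cap B)&>K\mu(B)&&\text{if $B$ is expensive,}\label{eq-exp}\\
\opt_{i-1}(U'\cap B)&\le2\kappa_{i-1}K\mu(B)&&\text{otherwise.}\label{eq-cheap}
\end{align}
Let $\EE$ be the family of expensive sets and $U''=U'\setminus\bigcup\EE$. The output is $\EE\cup\mathcal A_{i-1}(U'')$.

Let $\OO$ be a family attaining $\opt_i(U')$. Applying (\ref{eq-cheap}) to its non-expensive members of rank $i$ gives $\opt_{i-1}(U'')\le2\kappa_{i-1}K\mu(\OO)$. We show that $\EE'=\EE\setminus\OO$ satisfies $\mu(\EE')\le\mu(\OO)$. We can then take $\kappa_i=2+2\kappa_{i-1}^2K$.

Call a piece of $B\in\EE'$ \emph{private} if it lies in no other closed set of rank at most $i$. Assign every piece of a member of $\OO$ to one member of $\OO$ that has it as a piece. Form a bipartite graph in which $B\in\EE'$ is adjacent to $O\in\OO$ if a private piece of $B$ meets a piece assigned to $O$. Each piece belongs in this way to at most one vertex of the bipartite graph, and each vertex has at most $p$ pieces. Hence the orientation of the pieces gives an orientation of the bipartite graph with outdegrees at most $\Delta$.

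By $(*)$, each non-private piece of $B$ lies in a closed subset of $B$ of rank less than $i$, whose cost is at most $\mu(B)$. Each element of $U'$ in a private piece of $B$ lies in $B\cap O$ for some neighbor $O$ of $B$. This set also has rank less than $i$, and it costs at most $\min(\mu(B),\mu(O))$. Therefore (\ref{eq-exp}) gives
$$K\mu(B)<p\mu(B)+\sum_{O\sim B}\min(\mu(B),\mu(O)).$$
Summing over $B\in\EE'$ and using Observation~\ref{obs-min}, we obtain
$$K\mu(\EE')\le p\mu(\EE')+\Delta\bigl(\mu(\EE')+\mu(\OO)\bigr).$$
By the choice of $K$, this says that $\mu(\EE')\le\mu(\OO)$.
\end{proof}

For packing, we compute a dual solution rather than a primal one.

\begin{lemma}\label{lemma-pack}
For every class $\GG$ of bounded expansion and every $r$, there are a constant $\kappa$ and a constant-depth algorithm as follows. Given an instance of $r$-packing on $G\in\GG$, it returns $x:V(G)\to\mathbf Z_{\ge0}$ such that $x(V(G))\le\kappa\cdot\opt$ and each object $O$ contains a vertex $v$ with $x(v)\ge w(O)$.
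\end{lemma}
\begin{proof}
Fix an order with $|W_{6r}(v)|\le c$ for all $v$, and let $m(O)$ be the least vertex of an object $O$. For $j\ge0$, let $\QQ_j$ be the family of objects with weight in $[2^j,2^{j+1})$, and let $M_j=\{m(O):O\in\QQ_j\}$. We first compute, for all $j$ in parallel, a set $Z_j$ that meets every object of $\QQ_j$ and has size at most $\kappa'|M_j|$, for a constant $\kappa'$.

Let $U=\QQ_j$, and let $\FF$ consist of the sets $S_v=\{O\in\QQ_j:v\in O\}$ for $v\in V(G)$. For $O=N^s[Q]$, put
\begin{align*}
\lambda(S_v)&=\{(z,\dist(z,v)):z\in W_r(v)\},\\
\lambda(O)&=\bigcup_{y\in Q}\{(z,i):z\in W_r(y),\ 0\le i\le s-\dist(y,z)\}.
\end{align*}
These sets have bounded size, and they intersect exactly when $v\in O$. So Lemma~\ref{lemma-rank} bounds the ranks by a constant $h$.

Let $L_h=c$, $L_{i-1}=L_i^2$ and $U_h=U$. For $i=h,\ldots,0$, call a closed set $B$ of rank $i$ \emph{expensive} if $B\cap U_i$ cannot be covered by at most $L_i$ closed sets of rank less than $i$. This can be tested by exhaustive search. For each expensive $B$, put into $Z_j$ a vertex $v$ with $B\subseteq S_v$. Obtain $U_{i-1}$ from $U_i$ by removing all these expensive sets. By downward induction on $i$, for every closed set $B$,
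\begin{equation}\label{eq-inv}
B\cap U_i\text{ can be covered by at most $L_i$ closed sets of rank at most $i$.}
\end{equation}
In particular $U_{-1}=\emptyset$, so $Z_j$ meets all objects of $\QQ_j$.

Consider an expensive set $B\subseteq S_v$ of rank $i$. Each $O\in B$ has $m(O)\in W_{6r}(v)$. So $B$ is a union of at most $c\le L_i$ sets $B\cap S_m$ with $m\in M_j$. As $B$ is expensive, these cannot all be proper subsets, and hence $B\subseteq S_m$ for some $m\in M_j$. For each $m\in M_j$, fix a cover of $S_m\cap U_i$ given by (\ref{eq-inv}). The set $B$ is a member of this cover, since otherwise, by $(*)$, intersecting the cover with $B$ would show that $B$ is not expensive. Hence there are at most $L_i|M_j|$ expensive sets of rank $i$, and we can take $\kappa'=\sum_{i=0}^h L_i$.

Now let $x(v)$ be the largest $2^{j+1}$ with $v\in Z_j$, or $0$ if there is none. Each object $O$ contains a vertex with $x(v)\ge w(O)$. For $m\in\bigcup_jM_j$, let $O_m$ be a heaviest object with least vertex $m$. Then
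$$x(V(G))\le2\kappa'\sum_j2^j|M_j|\le4\kappa'\sum_m w(O_m).$$
If $O_m$ meets $O_{m'}$ and $m'<m$, then $m'\in W_{6r}(m)\setminus\{m\}$. So the objects $O_m$ can be greedily partitioned into $c$ packings, and $\sum_mw(O_m)\le c\cdot\opt$.
\end{proof}

\section{Thin maps and padded partitions}\label{sec-part}

Consider a map $\tau:V(G)\to V(G)$ that moves each vertex a bounded distance. The sets $N^\rho[\tau^{-1}(a)]$ have bounded weak diameter, and each ball of radius $\rho$ is contained in one of them. The number of these sets containing a vertex $v$, their thickness at $v$ in the terminology of~\cite{thin}, is $|\tau(N^\rho[v])|$. We first make the thickness bounded on average with respect to given weights. Then we merge the sets so that most of the weight lies in only one of them.

\begin{lemma}\label{lemma-thin}
For every class $\GG$ of bounded expansion and every $\rho\ge0$, there are constants $c$ and $R$ and a constant-depth algorithm as follows. Given $G\in\GG$ and $x:V(G)\to\mathbf Z_{\ge0}$, it returns $\tau:V(G)\to V(G)$ such that $\dist(v,\tau(v))\le R$ for all $v$ and
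$$\sum_v x(v)\,|\tau(N^\rho[v])|\le c\cdot x(V(G)).$$
\end{lemma}
\begin{proof}
We use induction on $\rho$, for all classes simultaneously. For $\rho=0$ take the identity. For $\rho\ge1$, let $\sigma(u)$ be a vertex of $N^1[u]$ maximizing $x$, and put $\Gamma(v)=\sigma(N^1[v])$.

Define a graph $G'$ on $V(G)$ by joining distinct $a$ and $b$ whenever $a\in\{u,\sigma(u)\}$ and $b\in\{u',\sigma(u')\}$ for some equal or adjacent vertices $u,u'$ of $G$. This graph arises from $G\boxtimes K_2$ by contracting the stars $\{(a,1)\}\cup\{(u,2):\sigma(u)=a\}$. By (S2), it belongs to a fixed class of bounded expansion. In particular, it has an orientation with outdegrees at most a constant $d$.

Every $a\in\Gamma(v)\setminus\{v\}$ is adjacent to $v$ in $G'$ and satisfies $x(a)\ge x(v)$. Observation~\ref{obs-min} thus gives
$$\sum_vx(v)|\Gamma(v)|\le(1+2d)\,x(V(G)).$$
Let $x'(a)$ be an estimate of $\sum_{v:a\in\Gamma(v)}x(v)$. Apply the induction hypothesis to $G'$, $x'$ and $\rho-1$, obtaining a map $\tau'$ with constants $c'$ and $R'$, and return $\tau=\tau'\circ\sigma$. Adjacent vertices of $G'$ are at distance at most three in $G$, so we can take $R=1+3R'$.

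The map $\sigma$ sends adjacent vertices of $G$ to equal or adjacent vertices of $G'$. Hence $\sigma(N_G^\rho[v])\subseteq N_{G'}^{\rho-1}[\Gamma(v)]$, and
\begin{align*}
\sum_vx(v)\,|\tau(N_G^\rho[v])|&\le\sum_ax'(a)\,|\tau'(N_{G'}^{\rho-1}[a])|\\
&\le c'x'(V(G))\le2c'(1+2d)\,x(V(G)).\qedhere
\end{align*}
\end{proof}

The merging is done by star contractions, as in~\cite{chw}.

\begin{lemma}\label{lemma-edge}
For every $t$ and $\delta>0$, there are a constant $R$ and a constant-depth algorithm as follows. Given a $K_t$-minor-free graph $G$ and $y:E(G)\to\mathbf Z_{\ge0}$, it partitions $V(G)$ into clusters inducing connected subgraphs of diameter at most $R$, so that the edges between clusters have total weight at most $\delta\cdot y(E(G))$.
\end{lemma}
\begin{proof}
Let $d$ be such that all $K_t$-minor-free graphs have orientations with outdegrees at most $d$. Start with singleton clusters. In a general round, let $Y$ be the total weight of the edges between clusters. For adjacent clusters $A$ and $B$, let $\tilde y(A,B)$ be an estimate of the weight of the edges between them. Each cluster $A$ that has a neighbor selects a neighbor $p(A)$ maximizing $\tilde y(A,p(A))$. Contracting the clusters gives a $K_t$-minor-free graph, and its orientation shows that $\sum_A\tilde y(A,p(A))\ge Y/d$.

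Give the clusters distinct non-zero identifiers $\iota(A)\in\mathbf F_2^b$, where $b=O(\log n)$, using the binary names of their first vertices. For $z\in\mathbf F_2^b$, call $A$ \emph{active} if $\langle z,\iota(A)\rangle=0$ and $\langle z,\iota(p(A))\rangle=1$. Distinct non-zero vectors over $\mathbf F_2$ are linearly independent, so $A$ is active for a quarter of all $z$. Try all $z$ in parallel, and select one maximizing the estimate of $\sum_{A\text{ active}}\tilde y(A,p(A))$. For the selected $z$, this sum is at least $Y/(8d)$.

Merge each active $A$ into $p(A)$. Since $p(A)$ is not active, we are merging disjoint stars of clusters. The weight between clusters decreases by at least $Y/(16d)$, and a bound $R$ on the diameters is replaced by $3R+2$. It suffices to perform $\lceil16d\ln(1/\delta)\rceil$ rounds.
\end{proof}

Given a partition of $V(G)$, we say that $v$ is \emph{$\rho$-exposed} if $N^\rho[v]$ is not contained in one part.

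\begin{lemma}\label{lemma-pad}
For every $t$, $\rho\ge1$ and $\delta>0$, there are a constant $R$ and a constant-depth algorithm as follows. Given a $K_t$-minor-free graph $G$ and $x:V(G)\to\mathbf Z_{\ge0}$, it partitions $V(G)$ into parts of weak diameter at most $R$, so that the $\rho$-exposed vertices have total weight at most $\delta\cdot x(V(G))$.
\end{lemma}
\begin{proof}
Let $\tau$ be given by Lemma~\ref{lemma-thin}, with constants $c$ and $R_0$. For each $v$ and each $a\in\tau(N^\rho[v])$, select a shortest path $P_{v,a}$ from $v$ to $a$. Its length is at most $\rho+R_0$. Let $y(e)$ be an estimate of the sum of $x(v)$ over the pairs $(v,a)$ with $e\in E(P_{v,a})$. Then
$$y(E(G))\le2(\rho+R_0)c\cdot x(V(G)).$$
Apply Lemma~\ref{lemma-edge} so that the edges between clusters have weight at most $\delta\cdot x(V(G))$ and the clusters have diameter at most a constant $R_1$. Return the non-empty preimages of the clusters under $\tau$. They have weak diameter at most $R_1+2R_0$.

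If $v$ is $\rho$-exposed, then some $a\in\tau(N^\rho[v])$ lies outside the cluster containing $v$. So $P_{v,a}$ contains an edge between clusters, and the pair $(v,a)$ contributes $x(v)$ to the weight of this edge. The bound follows.
\end{proof}

\section{Approximation schemes}\label{sec-schemes}

\subsection{Proper minor-closed classes}\label{sec-minor}

Fix $t$ and one of the problems of Definition~\ref{def-problems}, with its parameter $r$ or $q$. We need two operations on instances. The first one splits an instance into parts of bounded weak diameter.

\begin{lemma}\label{lemma-split}
For every $0<\delta\le1$ there is a constant $R(\delta)$ as follows. Given an instance $I$ on a $K_t$-minor-free graph $G$, we can compute in constant depth a partition of $V(G)$ into parts $K$ of weak diameter at most $R(\delta)$, and instances $I_K$ on the graphs $G[K]$. From $\alpha$-approximate solutions of all $I_K$, we can compute in constant depth a $(1+\delta)\alpha$-approximate solution of $I$.
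\end{lemma}
\begin{proof}
In each case we define $x$ with $x(V(G))=O(\opt(I))$. We then apply Lemma~\ref{lemma-pad} so that the $\rho$-exposed vertices have $x$-weight at most $\frac\delta2\opt(I)$.

For covering, let $D$ be the solution given by Lemma~\ref{lemma-cover}. Let $x$ equal $w$ on $D$ and $0$ elsewhere, and let $\rho=2r$. Let $D_0$ be the set of exposed vertices of $D$, and $C'=C\setminus N^r[D_0]$. Each $u\in C'$ is within distance $r$ of a non-exposed vertex, so $N^r[u]$ lies in one part. Let $I_K$ have clients $C'\cap K$ and facilities $F\cap K$. The intersection of any solution of $I$ with $K$ solves $I_K$, and thus $\sum_K\opt(I_K)\le\opt(I)$. The union of $D_0$ and the given solutions solves $I$ and has weight at most $(\delta/2+\alpha)\opt(I)$.

For packing, take $x$ from Lemma~\ref{lemma-pack} and $\rho=3r$. Let $I_K$ consist of the objects contained in $K$. If an object $O$ lies in no part, then all its vertices are exposed, including one with $x(v)\ge w(O)$. Hence any packing loses weight at most $\frac\delta2\opt(I)$ when these objects are discarded.

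For assignment, let $m(e)$ be the largest payoff of an edge $e$, let $x(v)$ be an estimate of $\sum_{e\ni v}m(e)$, and let $\rho=1$. A uniformly random labelling shows that $\opt(I)\ge q^{-2}\sum_em(e)$, so $x(V(G))\le4q^2\opt(I)$. Let $I_K$ be the restriction of $I$ to $G[K]$. The edges between parts have exposed ends, so together they contribute at most $\frac\delta2\opt(I)$ to any labelling.

In the last two cases, $\sum_K\opt(I_K)\ge(1-\delta/2)\opt(I)\ge\opt(I)/(1+\delta)$, and we return the union of the given solutions.
\end{proof}

The second operation eliminates a bounded set of vertices.

\begin{lemma}\label{lemma-branch}
Fix $a$ and $\delta>0$. Given an instance $I$ on a graph $G$ and a set $A$ of at most $a$ vertices, we can compute in constant depth a polynomially long list of instances on $G-A$. From $\alpha$-approximate solutions of all of them, we can compute in constant depth a $(1+\delta)\alpha$-approximate solution of $I$.
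\end{lemma}
\begin{proof}
We list partial solutions $Y$, each with a value $w(Y)\ge0$ and an instance $I_Y$. Adding $Y$ to a solution of $I_Y$ of value $\beta$ will give a solution of $I$ whose value is at least as good as $w(Y)+\beta$. Moreover, for some $Y$ the number $w(Y)+\opt(I_Y)$ will be at least as good as $\opt(I)$. So one of the resulting solutions is $\alpha$-approximate, and it suffices to return the one whose value has the best $\delta$-estimate.

For covering, $Y$ ranges over sets of at most $a$ facilities. The instance $I_Y$ has clients $C\setminus N_G^r[Y]$ and facilities $F\setminus A$, and we keep $Y$ only if this is a valid instance on $G-A$. Let $X$ be an optimal solution of $I$, and let $Y$ consist of one nearest vertex of $X$ for each vertex of $A\cap N^r[X]$. If a path of length at most $r$ from a client to $X$ meets $A$, then this client is in $N^r[Y]$. Hence this $Y$ is kept, and $X\setminus(Y\cup A)$ solves $I_Y$.

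For packing, $Y$ ranges over packings of at most $a$ objects, and $I_Y$ consists of the objects disjoint from $A$ and from all members of $Y$. The required $Y$ consists of the objects of an optimal solution that meet $A$.

For assignment, $Y$ ranges over the labellings of $A$, and $w(Y)$ is its payoff in $G[A]$. In $I_Y$, the payoff of each edge from $A$ to a vertex $v\notin A$ is added to the table of $v$. This takes at most $a$ additions for each entry.
\end{proof}

We alternate these operations. The errors must be summable, so the diameters grow from one level to the next. The following lemma shows that the recursion nevertheless terminates.

\begin{definition}
Let $R_1,R_2,\ldots$ be positive integers. A \emph{descent of length $\ell$} in a graph consists of vertices $z_1,\ldots,z_\ell$ and paths $P_{ij}$ for $1\le i\le j\le\ell$, such that $P_{ij}$ joins $z_i$ to $z_j$ and has length at most $R_i$, and $P_{ij}$ is vertex-disjoint from $P_{i'j'}$ whenever $j<i'$.
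\end{definition}

\begin{lemma}\label{lemma-descent}
For every $t$ and every sequence $R_1,R_2,\ldots$, there is $\ell$ such that no $K_t$-minor-free graph contains a descent of length $\ell$.
\end{lemma}
\begin{proof}
Suppose not. Regard a descent as a structure on the union of its paths. Up to isomorphism, there are only finitely many descents of each length. By K\H{o}nig's lemma, there is an infinite descent $(z_j,P_{ij})$ such that every finite subgraph of the union of its paths is $K_t$-minor-free. The vertices $z_j$ are distinct, since $P_{jj}$ consists of $z_j$ alone.

We construct distinct vertices $h_1,\ldots,h_t$, an infinite set $J$ of indices, and finite paths $Q_{sj}$ for $1\le s\le t$ and $j\in J$. Each $Q_{sj}$ will contain $z_j$ and a neighbor of $h_s$, and for fixed $s$ the paths $Q_{sj}$ will be pairwise disjoint.

Start with $J$ consisting of all indices, and suppose that $h_1,\ldots,h_{s-1}$ have been chosen. Each of them lies on some path $P_{i'j'}$. Choose $i$ larger than all these $s-1$ indices $j'$. The union of the paths $P_{ij}$ with $j\in J$ and $j\ge i$ then avoids $h_1,\ldots,h_{s-1}$. Take a breadth-first search tree of this union rooted at $z_i$, and keep only these vertices $z_j$ and their ancestors. The resulting tree is infinite and has depth at most $R_i$. Hence it has a vertex $h_s$ with infinitely many children. In the subtree of each child choose one $z_j$ with $j\in J$, and let $Q_{sj}$ be the tree path from the child to $z_j$. Replace $J$ by the set of chosen indices.

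At the end, let $B_j=\bigcup_{s=1}^tQ_{sj}$ for $j\in J$. Each $B_j$ is finite and connected, and contains a neighbor of each $h_s$. Every vertex belongs to at most $t$ of these subgraphs. So we can choose $t$ of them that are pairwise disjoint and avoid $h_1,\ldots,h_t$. This gives a $K_{t,t}$ minor, and hence a $K_t$ minor, in a finite subgraph, a contradiction.
\end{proof}

\begin{theorem}\label{thm-minor}
For every proper minor-closed class $\GG$, all $r$ and $q$, and every $\varepsilon>0$, there are constant-depth algorithms that find $(1+\varepsilon)$-approximate solutions of $r$-covering, $r$-packing and $q$-assignment on graphs from $\GG$.
\end{theorem}
\begin{proof}
Choose $t$ so that the graphs in $\GG$ are $K_t$-minor-free, and assume that $\varepsilon\le1$. Put $\delta_j=\varepsilon/2^{j+2}$, and let $R_j=R(\delta_j)$ be given by Lemma~\ref{lemma-split}. Let $\ell$ be given by Lemma~\ref{lemma-descent} for this sequence.

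A call at level $j$ receives induced subgraphs $G_1\supseteq\cdots\supseteq G_j$ of the input graph $G_1$, vertices $z_1,\ldots,z_{j-1}$, and an instance $I$ on $G_j$. We maintain the condition
\begin{equation}\label{eq-nest}
V(G_j)\subseteq N_{G_i}^{R_i}[z_i]\qquad\text{for all }i<j.
\end{equation}
If $G_j$ is empty, the call returns the empty solution. Otherwise it applies Lemma~\ref{lemma-split} with $\delta_j$, and treats all parts $K$ in parallel as follows.

Let $z_j$ be the first vertex of $K$. For each $i\le j$, let $P_{ij}$ be a shortest path from $z_i$ to $z_j$ in $G_i$. By (\ref{eq-nest}), its length is at most $R_i$. The set
$$A=K\cap\bigcup_{i\le j}V(P_{ij})$$
has at most $\sum_{i\le j}(R_i+1)$ vertices. Put $G_{j+1}=G_j[K\setminus A]$. Since $K$ has weak diameter at most $R_j$ in $G_j$, condition (\ref{eq-nest}) holds at level $j+1$. Apply Lemma~\ref{lemma-branch} with $\delta_j$ to $I_K$ and $A$, and solve all the resulting instances by parallel calls at level $j+1$. The two lemmas then combine the answers into a solution of $I$.

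Along any branch of the recursion, $P_{ij}$ is disjoint from $G_{j+1}$, while $P_{i'j'}\subseteq G_{j+1}$ whenever $i'>j$. So the selected paths form a descent. Consequently, every call at level $\ell$ is on the empty graph, as otherwise it would produce a descent of length $\ell$.

Thus there are boundedly many levels. Each call makes polynomially many parallel subcalls, and its remaining work has constant depth. The whole algorithm therefore has constant depth and polynomial size. Level $j$ loses a factor of at most $(1+\delta_j)^2$, and
$$\prod_{j\ge1}(1+\delta_j)^2\le e^{\varepsilon/2}\le1+\varepsilon.\qedhere$$
\end{proof}

\subsection{Strongly sublinear separators}\label{sec-sep}

Classes with strongly sublinear separators need not be closed under contractions, so the proof of Lemma~\ref{lemma-edge} does not apply to them. In the unweighted case, however, we can afford to delete any set of vertices that is small compared with the optimum.

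\begin{lemma}\label{lemma-terminals}
Let $\GG$ be a subgraph-closed class with strongly sublinear separators, let $\rho\ge1$ and let $0<\delta\le1$. There are a constant $k$ and a constant-depth algorithm as follows. Given $G\in\GG$ and $D\subseteq V(G)$, it returns a set $A\subseteq V(G)$ with $|A|\le\delta|D|$ and a partition of $D\setminus A$ into groups of size at most $k$, such that vertices of different groups are at distance greater than $\rho$ in $G-A$.
\end{lemma}
\begin{proof}
By (S1), there is an order with $|W_\rho(v)|\le c$ for all $v$. Choose an integer $L>c$ with $c/(L-c)\le\delta/2$. Let $A_1$ be the set of vertices $z$ from which there are $L$ paths to $D$, of lengths between $1$ and $\rho$, that are disjoint apart from $z$. This set can be computed in constant depth. The least vertex of each such path belongs to $W_\rho(z)$, so at least $L-c$ of the paths have $z$ as their least vertex. Thus $z\in W_\rho(u)$ for at least $L-c$ vertices $u\in D$. It follows that $|A_1|\le c|D|/(L-c)\le\delta|D|/2$.

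In $G-A_1$, each vertex $z$ is within distance $\rho$ of at most $\Delta=L^\rho$ vertices of $D$. Indeed, take a breadth-first search tree from $z$, and keep only these vertices and their ancestors. By the choice of $A_1$, each remaining vertex has fewer than $L$ children. Let $H$ be the graph on $D\setminus A_1$ in which two vertices are adjacent if their distance in $G-A_1$ is at most $\rho$. Its maximum degree is at most $\Delta$.

Put $\gamma=\delta/(8\Delta)$. We claim that there is a constant $k$ such that every $S\subseteq V(H)$ has a subset $X$ of size at most $\gamma|S|$ for which the components of $H[S]-X$ have at most $k$ vertices. Let $G_S$ consist of $S$ and of one path of length at most $\rho$ in $G-A_1$ for each edge of $H[S]$. It has at most $\rho\Delta|S|$ vertices. By (S3), there is a set $Z\subseteq V(G_S)$ of size at most $\gamma|S|/\Delta$ such that the components of $G_S-Z$ have size at most a constant $k$. Let $X$ consist of the vertices of $S$ within distance $\rho$ of $Z$ in $G-A_1$. Then $|X|\le\gamma|S|$, and each component of $H[S]-X$ lies in a component of $G_S-Z$. This proves the claim.

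Call a non-empty set $T\subseteq S$ \emph{isolated in $S$} if $H[T]$ is connected, $|T|\le k$, and $T$ has at most $2\gamma\Delta|T|$ neighbors in $S\setminus T$. There are at most $\gamma\Delta|S|$ edges of $H$ incident with $X$. So the components of $H[S]-X$ that are not isolated contain at most $|S|/2$ vertices in total. As $\gamma\le1/4$, there are at least $|S|/(4k)$ isolated sets.

Two distinct isolated sets \emph{conflict} if they intersect or are joined by an edge of $H$. Each conflicts with at most a constant number $\Lambda\ge1$ of others. Choose $m$ with $2^m\ge2\Lambda$, and give the isolated sets distinct non-zero identifiers $\iota(T)\in\mathbf F_2^b$, where $b=O(\log n)$. An $m\times b$ matrix $M$ over $\mathbf F_2$ \emph{selects} $T$ if $M\iota(T)=0$ and $M\iota(T')\ne0$ for all $T'$ conflicting with $T$. By pairwise independence, a uniformly random matrix selects $T$ with probability at least $2^{-m}(1-\Lambda2^{-m})\ge2^{-m-1}$. There are polynomially many matrices. Taking one with the largest estimate of the number of selected sets, we obtain at least $|S|/(2^{m+4}k)$ pairwise non-conflicting isolated sets.

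Start with $S=V(H)$ and $A_2=\emptyset$. In each round, select isolated sets as above and declare them to be groups. Put their neighbors in $S$ into $A_2$, and remove both the groups and these neighbors from $S$. After a constant number of rounds we have $|S|\le\delta|D|/4$, and we put the rest of $S$ into $A_2$. Then
$$|A_2|\le2\gamma\Delta|D|+\delta|D|/4=\delta|D|/2.$$
No edge of $H$ joins two groups, so $A=A_1\cup A_2$ is as required.
\end{proof}

\begin{theorem}\label{thm-sep}
For every subgraph-closed class $\GG$ with strongly sublinear separators, every $r$ and every $\varepsilon>0$, there are constant-depth algorithms that find $(1+\varepsilon)$-approximate solutions of $r$-covering and $r$-packing with unit weights on graphs from $\GG$.
\end{theorem}
\begin{proof}
Assume that $\varepsilon\le1$. For covering, let $D$ be given by Lemma~\ref{lemma-cover}. For packing, let $D$ be the support of the function given by Lemma~\ref{lemma-pack}, so that $D$ meets every object. In both cases $|D|\le\kappa\cdot\opt$. Apply Lemma~\ref{lemma-terminals} with $\rho=6r$ and $\delta=\varepsilon/(2\kappa)$, so that $|A|\le\frac\varepsilon2\opt$.

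For covering, let $Y$ consist of one nearest facility for each vertex of $A\cap N^r[F]$, and put $C'=C\setminus N^r[Y]$. Every path of length at most $r$ from $C'$ to a facility avoids $A$. Assign each client of $C'$ to a group containing a vertex within distance $r$ of it. If one facility covers two clients of $C'$, then their groups are at distance at most $4r$ in $G-A$, and hence coincide. So the minimum numbers of facilities needed to cover the clients of the individual groups sum to at most $\opt$. Each of these numbers is at most $k$, since the group itself covers its clients. We find optimal covers for all groups by exhaustive search, and return their union together with $Y$. This solution has size at most $\opt+|A|\le(1+\varepsilon)\opt$.

For packing, discard the objects that meet $A$. This decreases the optimum by at most $|A|$. Assign each remaining object to a group that it meets. If two of these objects intersect, then their groups are at distance less than $6r$ in $G-A$, and hence coincide. A packing contains at most $k$ objects assigned to one group. We find optimal packings for all groups by exhaustive search and return their union. Its size is at least $\opt-|A|\ge\opt/(1+\varepsilon)$.
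\end{proof}

Since constant-depth algorithms can be simulated in logarithmic space, the reductions following Definition~\ref{def-problems} give the following.

\begin{corollary}\label{cor-log}
For every fixed $\varepsilon>0$, the following problems can be approximated within a factor of $1+\varepsilon$ in uniform $\ACz$, and hence in deterministic logarithmic space.
\begin{itemize}
\item On every proper minor-closed class: the weighted versions of vertex cover, edge dominating set, distance-$r$ dominating set, distance-$r$ independent set, matching, induced matching and packing of copies of a fixed connected graph, as well as weighted maximum cut and weighted Max-$k$-SAT with the incidence graph in the class. Here $r$ and $k$ are fixed.
\item On every subgraph-closed class with strongly sublinear separators: the unweighted versions of the same problems, except for maximum cut and Max-$k$-SAT.
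\end{itemize}
\end{corollary}

\end{document}
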